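\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\boldsymbol F}
\newcommand{\GG}{\boldsymbol G}
\newcommand{\XX}{\boldsymbol X}
\newcommand{\YY}{\boldsymbol Y}
\newcommand{\PP}{\boldsymbol P}
\newcommand{\QQ}{\boldsymbol Q}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DMe}{\mathcal{DM}^{\rm ext}}
\newcommand{\Haus}[1]{\mathscr H^{#1}}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
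\newcommand{\one}{\mathbf 1}
\newcommand{\ban}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\vrule height 1.5ex width .12ex\vrule height .12ex width 1.1ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}

\title{Least Total Flux and Strict Convergence in the Gauss-Green Formulas for Divergence-Measure Fields over General Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Comi, and Torres represented the normal trace of a divergence-measure field on the boundary of an open set as a distributional limit of classical normal traces on smooth interior approximations. We determine when this limit can be taken in the sense of measures. For every bounded open set and every divergence-measure field, possibly measure-valued, we construct a smooth exhaustion that serves all test functions at once and has the least possible total flux, and we compute this flux by duality. For planar fields in $L^p$ with $p\ge2$, the least total flux is the norm of the Gauss-Green functional on bounded smooth functions. In this range, we characterize the open sets on which every normal trace that is a measure is a strict limit of classical traces. All Jordan domains have this property, and its exterior counterpart holds for every bounded planar domain. The range is exact: for every other dimension and exponent, there is a smooth divergence-free field on a $C^0$ domain, with zero normal trace, whose total flux tends to infinity along every smooth exhaustion.
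\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the Gauss-Green formulas for divergence-measure fields over general open sets, and in particular with the sense in which the fluxes through approximating surfaces converge. Let $U\subset\R^n$ be a bounded open set, and let $\FF\in\DM^p(U)$, so that $\FF\in L^p$ and $\dv\FF$ is a finite measure. The normal trace of $\FF$ is the functional
\begin{equation}\label{trace}
\ban{\FF\cdot\nu,\phi}_{\partial U}=\int_U\phi\dd\dv\FF+\int_U\FF\cdot\nabla\phi\dd x .
\end{equation}
For bounded fields on Lipschitz domains or sets of finite perimeter, it was studied by Anzellotti \cite{Anz}, Chen-Frid \cite{CF}, Chen-Torres-Ziemer \cite{CTZ}, and Chen-Li-Torres \cite{CLT}, among others. In general it is only a distribution. The main theorem of Chen-Comi-Torres \cite[Theorems 5.1 and 7.1]{CCT} provides, for each test function $\phi$, smooth sets $U_k\Subset U$ exhausting $U$ such that
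\begin{equation}\label{old}
\ban{\FF\cdot\nu,\phi}_{\partial U}=-\lim_{k\to\infty}\int_{\partial U_k}\phi\,\FF\cdot\nu_{U_k}\dd\Haus{n-1},
\end{equation}
where $\nu_{U_k}$ is the inner normal. An exterior version is proved there as well. Chen-Irving-Torres \cite{CIT} extended such representations to measure-valued fields, and Irving \cite{Irv} described the space of traces.

Formula \eqref{old} gives no control of the \emph{total flux} $\int_{\partial U_k}|\FF\cdot\nu_{U_k}|\dd\Haus{n-1}$. This control is needed in order to use continuous test functions, to compute the Cauchy flux through a part of $\partial U$, or to separate the inflow from the outflow. If the total flux is bounded, then the trace is a measure. The converse is asserted in \cite[Remark 6.4]{CCT}. However, the uniform boundedness principle invoked there would require convergence on all continuous functions, and we will see that the converse can fail. The available criteria, due to \v Silhav\'y \cite{Sil} and Chen-Irving-Torres \cite{CIT} and recently analyzed by Irving-Sharif \cite{IS}, are sufficient conditions on the size of $\FF$ near $\partial U$, such as
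\begin{equation}\label{mink}
\liminf_{\eps\to0}\frac1\eps\int_{U\cap\{d<\eps\}}|\FF\cdot\nabla d|\dd x<\infty,\qquad d:=\dist(\cdot,\partial U).
\end{equation}

Our first result is the optimal form of \eqref{old}. In every dimension, and also for measure-valued fields, there is one smooth exhaustion for which \eqref{old} holds for all test functions and the total flux converges to
\begin{equation}\label{Lambda}
\Lambda(\FF,U):=\sup\big\{\dv(g\FF)(U)\,:\,g\text{ Borel},\ |g|\le1,\ \dv(g\FF)\text{ a finite measure in }U\big\}.
\end{equation}
No exhaustion that carries classical traces does better (Theorem \ref{thm:least}).

It remains to compare $\Lambda$ with the trace of $\FF$ itself. Let $M(\FF,U)\in[0,\infty]$ be the total variation of the distribution \eqref{trace} on $\R^n$. Let $M^*(\FF,U)$ be the supremum of \eqref{trace} over all $\phi\in C^\infty(U)$ with $|\phi|\le1$ and $\FF\cdot\nabla\phi\in L^1(U)$; unlike $M$, it counts the two sides of a crack separately. Then $M\le M^*\le\Lambda$, and the trace is a \emph{strict} limit of classical traces exactly when $\Lambda=M<\infty$. For $n=2$ and $p\ge2$, we prove the following:
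\begin{itemize}
\item $\Lambda=M^*$ for every bounded open set (Theorem \ref{thm:intr}). If $M<\infty$, then $\Lambda-M$ is twice the mass of the trajectories of $\FF$ that touch $\partial U$ and return to $U$, counted with multiplicity (Theorem \ref{thm:defect}). Both results also hold in every dimension if $\FF\in W^{1,1}_{\rm loc}(U)$.
\item $\Lambda=M$ for all $\FF\in\DM^p(U)$ if and only if $U$ has a property of Sard type (Theorem \ref{thm:char}). Every Jordan domain and every $C^0$ domain has it, even if the boundary has infinite length. For the exterior trace, strict convergence holds on every bounded domain (Theorem \ref{thm:ext}).
\end{itemize}
If $n\ge3$ or $p<2$, then $\Lambda$ can be infinite while $M^*=0$ (Theorem \ref{thm:counter}). The question whether every trace measure is a limit of classical traces in the sense of measures is thus settled for all $n$ and $p$.

We use several earlier ideas. Formula \eqref{Lambda} is a max-flow min-cut principle in the spirit of Strang \cite{Str} and Nozawa \cite{Noz}. The reduction of a planar divergence equation to the level curves of a stream function, by means of Moore's triod theorem, is due to Alberti-Bianchini-Crippa \cite{ABC1,ABC2}; see also Bianchini-Gusev \cite{BG} and, for divergence-free fields in $L^2$, Gusev-Korobkov \cite{GK}. Bianchini-Bonicatto-Gusev \cite{BBG} built local stream functions from the trajectories that cross a disc, for nearly incompressible $BV$ fields. Here this is done for $L^2$ fields whose divergence is an arbitrary measure. Duality and superposition were combined in a similar way by Di Marino \cite{DiM}. Our examples are variants of the mixing constructions of Aizenman \cite{Aiz} and Depauw \cite{Dep}, which Crippa-Donadello-Spinolo \cite{CDS} adapted to boundaries; see also \cite{CDIN}. Those works do not address the least flux over all approximating surfaces.

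The plan of the paper is as follows. In \S2, we fix the notation and recall some tools. In \S3, we prove the Gauss-Green formula with least total flux. In \S4, we show that the functions $g$ in \eqref{Lambda} have bounded variation along trajectories. In \S5, we identify the least total flux and obtain the strict convergence. In \S6, we construct the counterexamples.

\section{Notation and Preliminaries on Divergence-Measure Fields}

Throughout, $U\subset\R^n$ is a bounded open set and $n\ge2$. We denote by $\DMe(U)$ the space of finite $\R^n$-valued measures on $U$ whose divergence is a finite measure. It contains $\DM^p(U)$ for $1\le p\le\infty$. For fields in $L^p$ we fix a Borel representative. By \cite[Proposition 3.1]{CCT}, if $\FF\in\DM^p(U)$, $\phi\in C^0(U)\cap L^\infty(U)$, and $\nabla\phi\in L^{p'}$, then
\begin{equation}\label{product}
\dv(\phi\FF)=\phi\dv\FF+\FF\cdot\nabla\phi .
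\end{equation}
The same identity holds for $\FF\in\DMe(U)$ and $\phi\in C^1(U)$. Hence the next definition extends \eqref{trace}.

\begin{definition}
Let $\FF\in\DMe(U)$. If $\phi\in C^0(U)$ is bounded and $\phi\FF\in\DMe(U)$, we set $\ban{\FF\cdot\nu,\phi}_{\partial U}:=\dv(\phi\FF)(U)$. A \emph{multiplier} of $\FF$ is a Borel function $g:U\to[-1,1]$ such that $g\FF\in\DMe(U)$. We denote by
\[
M(\FF,U)\le M^*(\FF,U)\le\Lambda(\FF,U)
\]
the suprema of $\dv(g\FF)(U)$ over the multipliers that are restrictions of functions in $C_c^\infty(\R^n;[-1,1])$, over the multipliers in $C^\infty(U)$, and over all multipliers, respectively.
\end{definition}

As a distribution on $\R^n$, the normal trace is supported on $\partial U$. It is a measure if and only if $M<\infty$, and then $M$ is its total variation. Measures $\sigma_k$ converge \emph{strictly} to $\sigma$ if they converge weakly$^*$ and their total variations $\|\sigma_k\|$ converge to $\|\sigma\|$. For a Lipschitz curve $c$, we write $[c]$ for the vector measure $\Psi\mapsto\int\Psi(c)\cdot c'$.

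We need a decomposition into curves, of the type introduced by Smirnov \cite{Smi}.

\begin{lemma}\label{lem:traj}
Let $\XX\in\DM^1(\R^n)$ have compact support. Set $\mu=\dv\XX$, set $\tau=\XX/|\XX|$ on $\{\XX\ne0\}$ and $\tau=0$ elsewhere, and let
\[
m_s:=|\XX|\Leb n+(1-s)\mu^++s\mu^-\qquad\text{for }0\le s\le1 .
\]
Let $Z$ be the union of $\{\XX=0\}$ and an $\Leb n$-null Borel set carrying the singular part of $\mu$. Then there is a finite measure $\pi$ on the $1$-Lipschitz curves $\bar\gamma:[0,1]\to\supp\XX$ such that:
\begin{enumerate}
\item[\rm(i)] the image of $\pi$ under $\bar\gamma\mapsto\bar\gamma(s)$ is $m_s$ for every $s$;
\item[\rm(ii)] for $\pi$-a.e.\ curve, $\bar\gamma'(s)\ne0$ for a.e.\ $s$ with $\bar\gamma(s)\notin Z$;
\item[\rm(iii)] for $\pi$-a.e.\ curve, the arclength parametrization $\gamma:[0,L_\gamma]\to\R^n$ of $\bar\gamma$ satisfies $\gamma'=\tau(\gamma)$ a.e., and
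\begin{equation}\label{bary}
\int\!\!\int_0^{L_\gamma}\psi(\gamma(r))\dd r\dd\pi=\int\psi\,|\XX|\dd x\qquad\text{for every Borel }\psi\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the density of the absolutely continuous part of $\mu$. Set $b_s=0$ on $Z$ and $b_s=\XX/(|\XX|+(1-s)f^++sf^-)$ elsewhere. Then $|b_s|\le1$ and $b_sm_s=\XX\Leb n$, so that $\partial_sm_s+\dv(b_sm_s)=0$. The mass of $m_s$ is constant, since $\mu(\R^n)=0$. The superposition principle \cite[Theorem 8.2.1]{AGS} gives a measure $\pi$ that satisfies (i) and is concentrated on the solutions of $\bar\gamma'(s)=b_s(\bar\gamma(s))$. Properties (ii) and (iii) follow, because $b_s=|b_s|\tau$ and $|b_s|m_s=|\XX|\Leb n$.
\end{proof}

We call $\pi$ a \emph{decomposition} of $\XX$, and the curves $\gamma$ its \emph{trajectories}. Some of them may be constant.

In the plane, we also use the following facts. A \emph{triod} is a union of three arcs that have a common endpoint and are otherwise disjoint.
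\begin{enumerate}
\item[(P1)] A measure in $\DMe$ vanishes on $\Haus1$-null sets \cite[4.1.21]{Fed}.
\item[(P2)] If a Borel function $u\in W^{1,1}$ takes its Lebesgue value at each Lebesgue point, then $\int\psi|\nabla u|\dd x=\int_\R\int_{\{u=t\}}\psi\dd\Haus1\dd t$ for all Borel $\psi\ge0$ \cite[Theorem 1.1]{MSZ}.
\item[(P3)] A family of pairwise disjoint planar triods is countable \cite{Moo}. A nonconstant continuous image of $[0,1]$ that contains no triod is an arc or a Jordan curve \cite[8.40]{Nad}.
\item[(P4)] If $\{x\}$ is a component of a compact set $Q\subset\R^2$, then $x$ is enclosed by arbitrarily small Jordan curves that miss $Q$ (Zoretti's theorem \cite{Why}).
\end{enumerate}
A continuous function $u$ on a disc $B$ is \emph{monotone} if $\min_{\partial D}u\le u\le\max_{\partial D}u$ in $D$ for every open set $D\Subset B$.

\section{The Gauss-Green Formula with Least Total Flux}

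In this section $\FF\in\DMe(U)$. We first specify the smooth sets on which $\FF$ has a classical normal trace.

\begin{definition}\label{def:reg}
An open set $D\Subset U$ is \emph{regular for $\FF$} if $D=\{\chi>0\}$ for some $\chi\in C^\infty(U)$ with $\nabla\chi\ne0$ on $\{\chi=0\}$, and the measures
\[
\sigma^\eps:=\eps^{-1}(\nabla\chi\cdot\FF)\res\{0<\chi<\eps\}
\]
converge strictly to a measure $\sigma_D$ as $\eps\to0^+$. If $\FF\in L^1$, we require in addition that $\sigma_D=\FF\cdot\nu_D\,\Haus{n-1}\res\partial D$. A \emph{regular exhaustion} is a sequence of regular sets with $U_k\Subset U_{k+1}$ and $\bigcup_kU_k=U$.
\end{definition}

If $\FF$ is continuous in $U$, then every smooth set $D\Subset U$ is regular. In general, almost every one is, in the sense of part (ii) below.

\begin{lemma}\label{lem:reg}
{\rm(i)} If $D$ is regular and $g$ is a multiplier, then $|\dv(g\FF)(D)|\le\|\sigma_D\|$. If $g$ is also continuous, then $\dv(g\FF)(D)=-\int g\dd\sigma_D$.

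{\rm(ii)} If $\chi\in C_c^\infty(U)$, then $\{\chi>t\}$ is regular for a.e.\ $t>0$, and
\[
\int_0^\infty\|\sigma_{\{\chi>t\}}\|\dd t\le|\nabla\chi\cdot\FF|(U).
\]
\end{lemma}

\begin{proof}
(i) Let $\chi$ be as in Definition \ref{def:reg}. Test $\dv(g\FF)$ with $f_j(\chi)\in C_c^\infty(U)$, where $f_j$ is smooth, $f_j(0)=0$, and $0\le f_j'\uparrow\eps^{-1}\one_{(0,\eps)}$. In the limit,
\[
\int\min\{\chi^+/\eps,1\}\dd\dv(g\FF)=-\int g\dd\sigma^\eps .
\]
Both assertions follow as $\eps\to0$.

(ii) By Sard's theorem, a.e.\ $t$ is a regular value. Let $\lambda=\nabla\chi\cdot\FF$ and $\theta=\chi_\#|\lambda|$. Disintegrate $\lambda=\int\lambda_t\dd\theta(t)$, where $|\lambda_t|$ is a probability measure on $\{\chi=t\}$, and let $\theta'$ be the density of the absolutely continuous part of $\theta$. Apply Lebesgue's differentiation theorem to $\theta$ and to $\chi_\#(\psi\lambda)$, for $\psi$ in a countable dense subset of $C^0(\supp\chi)$. It shows that, for a.e.\ $t>0$, the measures $\eps^{-1}\lambda\res\{t<\chi<t+\eps\}$ converge strictly to $\theta'(t)\lambda_t$. Moreover, $\int\theta'\dd t\le|\lambda|(U)$. If $\FF\in L^1$, the coarea formula identifies $\theta'(t)\lambda_t$ with $\FF\cdot\frac{\nabla\chi}{|\nabla\chi|}\Haus{n-1}\res\{\chi=t\}$ for a.e.\ $t$.
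\end{proof}

For a nonempty compact set $K\subset U$, define
\[
\cut(K):=\inf\big\{|\nabla\chi\cdot\FF|(U)\,:\,\chi\in C_c^\infty(U),\ \chi\ge1\text{ on }K\big\}.
\]

\begin{lemma}\label{lem:cut}
There is a multiplier $g$ such that $\dv(g\FF)$ is a nonnegative measure on $K$ with mass $\cut(K)$. In particular, $\cut(K)\le\Lambda(\FF,U)$.
\end{lemma}

\begin{proof}
On $C_c^\infty(U)$, the functional $P(\chi)=|\nabla\chi\cdot\FF|(U)$ is a seminorm, and $q(\chi)=\cut(K)\min_K\chi$ is superlinear. By homogeneity, $q\le P$. The sandwich form of the Hahn-Banach theorem gives a linear functional $\ell$ with $q\le\ell\le P$.

Now $P(\chi)$ is the norm of $\nabla\chi\cdot\frac{{\rm d}\FF}{{\rm d}|\FF|}$ in $L^1(|\FF|)$. Since $|\ell|\le P$, a second use of the Hahn-Banach theorem gives a Borel function $g$ with $|g|\le1$ and $\ell(\chi)=-\int g\nabla\chi\cdot{\rm d}\FF$. That is, $\ell=\dv(g\FF)$. Applying $q\le\ell$ to $\pm\chi$, we find
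\[
\cut(K)\min_K\chi\le\ell(\chi)\le\cut(K)\max_K\chi .
\]
Hence $\ell$ is a nonnegative measure on $K$ with mass $\cut(K)$.
\end{proof}

\begin{theorem}[Interior normal trace with least total flux]\label{thm:least}
Let $U\subset\R^n$ be a bounded open set, and let $\FF\in\DMe(U)$.
\begin{enumerate}
\item[\rm(i)] Every regular exhaustion satisfies $\liminf_k\|\sigma_{U_k}\|\ge\Lambda(\FF,U)$ and
\begin{equation}\label{GG}
\ban{\FF\cdot\nu,\phi}_{\partial U}=-\lim_{k\to\infty}\int_{\partial U_k}\phi\dd\sigma_{U_k}
\end{equation}
for all bounded $\phi\in C^0(U)$ with $\phi\FF\in\DMe(U)$.
\item[\rm(ii)] There is a regular exhaustion with $\lim_k\|\sigma_{U_k}\|=\Lambda(\FF,U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:reg}(i), since $\dv(g\FF)(U_k)\to\dv(g\FF)(U)$ for every multiplier $g$.

For (ii), set $U_0=\emptyset$. Given $U_{k-1}$, take a nonempty compact set $K\subset U$ that contains $\overline{U_{k-1}}$ and $U\cap\{d\ge1/k\}$. By Lemma \ref{lem:cut}, there is $\chi\in C_c^\infty(U)$ with $\chi\ge1$ on $K$ and $|\nabla\chi\cdot\FF|(U)\le\Lambda+1/k$. By Lemma \ref{lem:reg}(ii), for some $t\in(0,1)$ the set $U_k:=\{\chi>t\}\supset K$ is regular and satisfies $\|\sigma_{U_k}\|\le\Lambda+1/k$. Together with (i), this gives (ii).
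\end{proof}

\begin{corollary}\label{cor:conv}
The normal trace is the weak$^*$ limit of the measures $-\sigma_{U_k}$, along some regular exhaustion, if and only if $\Lambda(\FF,U)<\infty$. It is their strict limit, along some regular exhaustion, if and only if $\Lambda(\FF,U)=M(\FF,U)<\infty$.
\end{corollary}

\begin{proof}
By \eqref{GG}, the convergence always holds in the sense of distributions on $\R^n$. By density and the uniform boundedness principle, it holds on $C^0(\overline U)$ exactly when $\|\sigma_{U_k}\|$ is bounded. Now use Theorem \ref{thm:least} and $M\le\Lambda$.
\end{proof}

\begin{remark}
Suppose that $-\sigma_{U_k}$ converges strictly to the trace measure $N$. Then the positive and negative parts converge separately, and $N(A)=-\lim_k\sigma_{U_k}(A)$ for every Borel set $A\subset\R^n$ with $|N|(\partial A)=0$. In this way, the flux through the surface $A\cap\partial U$ is recovered from the classical fluxes through $A\cap\partial U_k$.
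\end{remark}

\begin{remark}\label{rem:mink}
For $\FF\in\DM^1(U)$, the number $\Lambda$ is at most the lower limit in \eqref{mink}. To see this, test $\dv(g\FF)$ with $\min\{(d-\delta)^+/\eps,1\}$, and let first $\delta$ and then $\eps$ tend to zero. Example \ref{ex:osc} shows that $\Lambda$ can vanish when \eqref{mink} fails.
\end{remark}

\section{Regularity of Multipliers along Trajectories}

In this section, we show that multipliers have bounded variation along trajectories. We begin with the local structure of a planar field.

Let $\pi$ be a decomposition of a compactly supported field $\XX\in\DM^1(\R^2)$, and let $B$ be an open disc with $\XX\in L^2(B)$. A \emph{passage} of a trajectory $\gamma$ through $B$ is the restriction of $\gamma$ to a component of $\gamma^{-1}(B)$ that contains neither $0$ nor $L_\gamma$. We shift its parameter and write it as $c:(0,L_c)\to B$; it tends to $\partial B$ at both ends. The letter $c$ also denotes the image. Define a measure on the passages by
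\[
\int\Phi\dd\pi_B:=\int\sum_{c\text{ passage of }\gamma}\Phi(c)\dd\pi .
\]
By \eqref{bary}, the measure $L_c\,\pi_B$ is finite, and $\int[c]\dd\pi_B=\theta\XX\Leb2$ for a Borel function $0\le\theta\le1$. This field is divergence-free in $B$. Hence there is $u\in W^{1,2}(B)$ with
\begin{equation}\label{stream}
\nabla^\perp u=\theta\XX=|\nabla u|\tau,\qquad
\int\!\!\int_0^{L_c}\psi(c)\dd r\dd\pi_B=\int_B\psi|\nabla u|\dd x\quad\text{for Borel }\psi\ge0 .
\end{equation}

\begin{lemma}\label{lem:level}
The function $u$ has a continuous representative, which is monotone. For a.e.\ $t$, there is a countable family $\mathcal C_t$ of injective passages contained in $\{u=t\}$ with the following properties. They are pairwise disjoint, relatively closed and locally finite in $B$, they cover $\Haus1$-almost all of $\{u=t\}$, and
\begin{equation}\label{levels}
\pi_B=\int_\R\sum_{c\in\mathcal C_t}\delta_c\dd t .
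\end{equation}
Moreover, every divergence-free measure in $B$ that is concentrated on one $c\in\mathcal C_t$ is a multiple of $[c]$.
\end{lemma}

\begin{proof}
The proof has four steps.

1. Extend $u$ to $W^{1,2}(\R^2)$, and take mollifications $u_j$ with $\sum_j\|u_j-u\|_{W^{1,2}}<\infty$. Represent $u$ by $\lim_ju_j$ where this limit exists, and by $0$ elsewhere, so that (P2) applies. By \eqref{stream} and the Cauchy-Schwarz inequality,
\[
\sum_j\int_0^{L_c}\big(|u_j-u|+|\nabla u_j-\nabla u|\big)(c)\dd r<\infty\qquad\text{for $\pi_B$-a.e.\ }c .
\]
Since $\nabla u\cdot\tau=0$, the functions $u_j\circ c$ then converge uniformly to a constant $t(c)$. Thus $c\subset\{u=t(c)\}$.

By \eqref{stream} and (P2), the image of $L_c\,\pi_B$ under $c\mapsto t(c)$ is $\Haus1(\{u=t\})\dd t$. We can therefore disintegrate $\pi_B=\int\pi_t\dd t$, with $\pi_t$ concentrated on $\{t(c)=t\}$. Comparing \eqref{stream} with (P2) once more, we obtain
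\begin{equation}\label{slice}
\int c_\#\Leb1\dd\pi_t(c)=\Haus1\res\{u=t\},\qquad\Haus1(\{u=t\})<\infty\qquad\text{for a.e.\ }t .
\end{equation}

2. By (P3), only countably many level sets contain a triod. Fix any other $t$ for which \eqref{slice} holds. Let $\mathcal C_t$ be the set of all unit-speed curves $c:(0,L_c)\to\{u=t\}$ of finite length that satisfy $c'=\tau(c)$ a.e.\ and tend to $\partial B$ at both ends.

Each such curve is injective. Suppose that $c(r_1)=c(r_2)$ with $r_1<r_2$. By (P3), $Q=c([r_1,r_2])$ is a Jordan curve or an arc. In the first case, the part of $c$ after its last visit to $Q$ contains an arc that meets $Q$ only at one endpoint, which produces a triod. In the second case, the measure $[c|_{[r_1,r_2]}]$ is divergence-free in $\R^2$, so it has the form $D^\perp w$. The function $w$ is constant on $\R^2\setminus Q$, which is connected and has full measure. The measure therefore vanishes, although its pairing with $\tau$ is $r_2-r_1>0$. Both cases are impossible.

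Thus each $c\in\mathcal C_t$ is an open arc that is relatively closed in $B$. If two of them have the same image, they are equal, since both are parametrized by arclength with tangent $\tau$. Suppose that $c_1$ meets $c_2$ and that $c_2\not\subset c_1$. Following $c_2$ from a point outside $c_1$ until it first meets $c_1$, we obtain a triod. Hence distinct elements of $\mathcal C_t$ are disjoint.

A curve that meets a compact set $Q\subset B$ has length at least $\dist(Q,\partial B)$. Since the level set has finite length, $\mathcal C_t$ is locally finite, and hence countable. Now \eqref{slice} reads
\[
\sum_{c\in\mathcal C_t}\pi_t(\{c\})\,\Haus1\res c=\Haus1\res\{u=t\}.
\]
Therefore $\pi_t(\{c\})=1$ for every $c\in\mathcal C_t$, and these curves cover almost all of the level set. This proves \eqref{levels}.

3. Let $c\in\mathcal C_t$. By the Jordan curve theorem in the one-point compactification of $B$, the set $B\setminus c$ has exactly two components. Let $E_c$ be one of them. A divergence-free measure in $B$ concentrated on $c$ has the form $D^\perp w$ with $w$ constant on each component. Such measures thus form a space of dimension one, spanned by $[c]$. In particular, $[c]$ is a multiple of $D^\perp\one_{E_c}$. Both measures have unit density with respect to $\Haus1$, the second by De Giorgi's structure theorem. Hence $[c]=\pm D^\perp\one_{E_c}$ in $B$.

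4. Let $B(x,r)\Subset B$, and let $\alpha,\beta\in C_c^\infty(B(x,r))$ be probability densities. Write $\alpha-\beta=\dv\Psi$ with $\Psi\in C_c^\infty(B(x,r);\R^2)$. Then
\[
\int u\,(\alpha-\beta)\dd x=-\int[c](\Psi^\perp)\dd\pi_B,\qquad
\big|[c](\Psi^\perp)\big|=\Big|\int_{E_c}(\alpha-\beta)\dd x\Big|\le1 .
\]
Consequently, for every $\psi\in C_c^1(B)$ with $\psi=1$ on $B(x,r)$,
\[
\operatorname*{ess\,osc}_{B(x,r)}u\le\pi_B\big(\{c:c\cap B(x,r)\ne\emptyset\}\big)\le\int_B|\nabla\psi||\nabla u|\dd x\le\|\nabla\psi\|_{L^2}\|\nabla u\|_{L^2(B)} .
\]
With a logarithmic cutoff $\psi$, the right-hand side tends to zero as $r\to0$. Hence our representative of $u$ is continuous in $B$.

Finally, suppose that $D\Subset B$ is open and that $D'=\{x\in D:u(x)>\max_{\partial D}u\}$ is nonempty. Then $\int_{D'}|\nabla u|\dd x>0$, so some passage on which $u$ is constant meets $D'$. This passage must also meet $\partial D$, which is impossible. The minimum principle is proved in the same way.
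\end{proof}

\begin{lemma}\label{lem:parallel}
Let $\YY\in\DM^2(B)$ satisfy $\YY\cdot\nabla u=0$ a.e., and set $\rho=\YY\cdot\tau/|\nabla u|$ on $\{\nabla u\ne0\}$. Then $\rho\circ c\in BV(0,L_c)$ for $\pi_B$-a.e.\ $c$, and
\[
\int c_\#|D(\rho\circ c)|\dd\pi_B\le|\dv\YY|\qquad\text{as measures in }B .
\]
\end{lemma}

\begin{proof}
By \eqref{product}, $\dv(\beta(u)\YY)=\beta(u)\dv\YY$ for $\beta\in C_c^1(\R)$. This means that
\begin{equation}\label{push}
u_\#(\YY\cdot\nabla\psi\,\Leb2)=-u_\#(\psi\dv\YY)\qquad\text{for every }\psi\in C_c^1(B).
\end{equation}
Let $T\subset\R$ be a null Borel set that carries the singular part of $u_\#(|\YY|\Leb2+|\dv\YY|)$. On $\{u\notin T\}$, disintegrate $\YY\Leb2=\int\YY_t\dd t$ and $\dv\YY=\int\mu_t\dd t$ into finite measures on the level sets. Then $\int|\mu_t|\dd t\le|\dv\YY|$. Using \eqref{push} for a countable dense set of functions $\psi$, we obtain $\dv\YY_t=\mu_t$ in $B$ for a.e.\ $t$.

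By (P2), for a.e.\ $t$, the measure $\YY_t$ agrees with $\rho\tau\Haus1\res\{u=t\}$ on $\{\nabla u\ne0\}$, and $\{u=t,\ \nabla u=0\}$ is $\Haus1$-null. By (P1), $\YY_t$ vanishes on the latter set. Thus $\YY_t=\sum_{c\in\mathcal C_t}\rho\,[c]$. Each $c\in\mathcal C_t$ is relatively closed and has a neighborhood that misses the other curves, so that $\dv(\rho\,[c])=\mu_t\res c$ in $B$.

Set $R(r)=\mu_t(c((0,r]))$. An integration by parts shows that $c_\#(R\,c'\Leb1)$ also has divergence $\mu_t\res c$ in $B$. By the last assertion of Lemma \ref{lem:level}, $\rho\circ c-R$ is a.e.\ constant. Hence $c_\#|D(\rho\circ c)|=|\mu_t|\res c$. Now sum over $\mathcal C_t$ and use \eqref{levels}.
\end{proof}

The next estimate also holds for locally Sobolev fields, for a simpler reason. For a bounded open set $\Omega\subset\R^n$ and $\FF\in\DM^1(\Omega)$, we therefore consider the condition:
\begin{equation}\tag{H}\label{H}
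\text{either}\quad n=2\ \text{ and }\ \FF\in L^2(\Omega),\qquad\text{or}\quad\FF\in W^{1,1}_{\rm loc}(\Omega).
\end{equation}

\begin{proposition}\label{prop:BV}
Let $\FF\in\DM^1(\Omega)$ satisfy \eqref{H}, let $g$ be a multiplier of $\FF$, and set $\lambda=|\dv\FF|+|\dv(g\FF)|$. Let $\pi$ be a decomposition of a compactly supported field $\XX\in\DM^1(\R^n)$ such that $\XX=h\FF$ in $\Omega$ with $|h|\le1$. Then
\[
\int|D(g\circ\gamma)|\big((0,L_\gamma)\cap\gamma^{-1}(\Omega)\big)\dd\pi\le\lambda(\Omega).
\]
\end{proposition}

\begin{proof}
1. Suppose that $n=2$ and $\FF\in L^2(\Omega)$. Let $B\Subset\Omega$ be a disc. By \eqref{stream}, Lemma \ref{lem:parallel} applies to $\FF$ and to $g\FF$. The corresponding functions are $\rho$ and $g\rho$, where $|\rho|=|\FF|/|\nabla u|\ge1$ a.e.\ on $\{\nabla u\ne0\}$. For real numbers with $|\rho_1|\ge1$ and $|g_2|\le1$,
\[
|g_1-g_2|\le|g_1\rho_1-g_2\rho_2|+|\rho_1-\rho_2| .
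\]
It follows that $\int c_\#|D(g\circ c)|\dd\pi_B\le\lambda$ in $B$.

For $\delta>0$, let $J_\delta(\gamma)$ be the open set of those $r\in\gamma^{-1}(\Omega)$ for which both $\gamma([0,r])$ and $\gamma([r,L_\gamma])$ have diameter greater than $\delta$. If the diameter of $B$ is at most $\delta$, then every $r\in J_\delta(\gamma)\cap\gamma^{-1}(B)$ belongs to a passage through $B$. Therefore the inequality
\[
\int\gamma_\#\big(|D(g\circ\gamma)|\res J_\delta(\gamma)\big)\dd\pi\le\lambda
\]
holds in each such disc, and hence in $\Omega$. As $\delta\downarrow0$, the sets $J_\delta(\gamma)$ increase to $(0,L_\gamma)\cap\gamma^{-1}(\Omega)$, and the result follows.

2. Suppose that $\FF\in W^{1,1}_{\rm loc}(\Omega)$, and let the subscript $\eps$ denote mollification. The commutator lemma of DiPerna-Lions \cite[Lemma II.1]{DL} states that $\FF\cdot\nabla g_\eps-(\dv(g\FF)-g\dv\FF)_\eps\to0$ in $L^1_{\rm loc}(\Omega)$. Thus
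\begin{equation}\label{comm}
\limsup_{\eps\to0}\int_A|\FF\cdot\nabla g_\eps|\dd x\le\lambda(\Omega)\qquad\text{for every open }A\Subset\Omega .
\end{equation}
By \eqref{bary}, the integral in \eqref{comm} bounds the $\pi$-integral of the variation of $g_\eps\circ\gamma$ on $(0,L_\gamma)\cap\gamma^{-1}(A)$. Also $g_\eps\circ\gamma\to g\circ\gamma$ a.e.\ on this set, for $\pi$-a.e.\ $\gamma$. We conclude by the lower semicontinuity of the variation and Fatou's lemma, letting $A\uparrow\Omega$.
\end{proof}

\section{Normal Traces as Strict Limits of Classical Normal Traces}

\subsection{The general case}

Under condition \eqref{H}, we can compute the least total flux with no assumption on $\partial U$. We do so first in terms of the functional \eqref{trace}, and then in terms of the trace measure.

\begin{theorem}\label{thm:intr}
Let $U$ be a bounded open set, and let $\FF\in\DM^1(U)$ satisfy \eqref{H}. Then $\Lambda(\FF,U)=M^*(\FF,U)$.
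\end{theorem}

\begin{proof}
Let $g$ be a multiplier, and set $\lambda=|\dv\FF|+|\dv(g\FF)|$. In three steps, we construct a smooth multiplier $\phi$ with $\dv(\phi\FF)(U)=\dv(g\FF)(U)$. In the first two steps, $A\Subset A'\Subset U$ are open sets.

1. Let $n=2$ and $\FF\in L^2$. Suppose that $h$ and $f$ vanish outside $A$, that $|h|\le1$ and $|f|\le C|\FF|$, and that $\dv(h\FF)=f$ in $\R^2$. We claim that
\begin{equation}\label{dual}
\int gf\dd x\le2\lambda(A').
\end{equation}
Take $\zeta\in C_c^\infty(A';[0,1])$ with $\zeta=1$ on $A$. For $\delta\in(0,1)$, apply Lemma \ref{lem:traj} to
\[
\XX=\big((1-\delta)h+\delta\zeta\big)\FF,\qquad\mu=\dv\XX=(1-\delta)f\Leb2+\delta\dv(\zeta\FF).
\]
Except for countably many $\delta$, we have $\XX\ne0$ a.e.\ on $A\cap\{\FF\ne0\}$. Then $f=0$ a.e.\ on $Z$, so that $m_s(Z)\le|\mu|(Z)\le C'\delta$ with $C'=\|\dv(\zeta\FF)\|$.

Let $V_\gamma=|D(g\circ\gamma)|((0,L_\gamma))$. Outside a null set of arclength parameters, the oscillation of $g\circ\gamma$ is at most $V_\gamma$. The times $s$ at which $\bar\gamma'(s)\ne0$ and the arclength parameter lies in this null set form a null set. By Lemma \ref{lem:traj}(ii), for $\pi$-a.e.\ curve and a.e.\ $s\in(0,\frac12)$,
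\[
g(\bar\gamma(s))-g(\bar\gamma(s+\tfrac12))\le V_\gamma+2\,\one_Z(\bar\gamma(s))+2\,\one_Z(\bar\gamma(s+\tfrac12)).
\]
We integrate with respect to $\pi$ and average in $s$. Since $m_s-m_{s+1/2}=\mu/2$ and the trajectories lie in $A'$, Proposition \ref{prop:BV} with $\Omega=A'$ gives $\frac12\int g\dd\mu\le\lambda(A')+4C'\delta$. Letting $\delta\to0$, we obtain \eqref{dual}.

2. For every $\eps>0$, there is $\varphi\in C^\infty(\R^n;[-1,1])$ such that
\begin{equation}\label{approx}
\int_A|\FF\cdot\nabla\varphi|\dd x+\frac1\eps\int_A|\varphi-g||\FF|\dd x\le2\lambda(A')+\eps .
\end{equation}
If $\FF\in W^{1,1}_{\rm loc}$, this follows from \eqref{comm} with $\Omega=A'$. In the planar case, the infimum of the left-hand side over $\varphi\in C_c^\infty(\R^2)$ is the distance in $L^1(A)\times L^1(A)$ from $(0,g|\FF|/\eps)$ to the subspace of the pairs $(\FF\cdot\nabla\varphi,\varphi|\FF|/\eps)$. By the Hahn-Banach theorem, there are functions $h$ and $\tilde h$, bounded by one and vanishing outside $A$, such that $(h,\tilde h)$ annihilates this subspace and the distance equals $\int gf\dd x$, where $f=\tilde h|\FF|/\eps$. The annihilation means that $\dv(h\FF)=f$. By \eqref{dual}, the infimum is at most $2\lambda(A')$. To obtain $|\varphi|\le1$, we compose with a smooth $1$-Lipschitz map $\R\to[-1,1]$ that is uniformly close to the identity on $[-1,1]$.

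3. Set $\chi_0=0$. For $j\ge1$, take $\chi_j\in C_c^\infty(U\cap\{d>2^{-j-1}\};[0,1])$ with $\chi_j=1$ on $U\cap\{d\ge2^{-j}\}$. The functions $\zeta_j=\chi_j-\chi_{j-1}$ form a locally finite partition of unity. Choose open sets with $\supp\zeta_j\subset A_j\Subset A_j'\Subset U$ such that the sets $A_j'$ have bounded overlap. The function $w=\sum_j|\nabla\chi_j|$ is locally bounded in $U$. By Step 2, there are smooth functions $\varphi_j$ with $|\varphi_j|\le1$ and
\[
\int_{A_j}|\FF\cdot\nabla\varphi_j|\dd x\le2\lambda(A_j')+2^{-j},\qquad\int_{A_j}w\,|\varphi_j-g||\FF|\dd x\le2^{-j}.
\]
Let $\phi=\sum_j\zeta_j\varphi_j$. Then $|\phi|\le1$, and
\[
\FF\cdot\nabla\phi=\sum_j\zeta_j\FF\cdot\nabla\varphi_j+\sum_j(\varphi_j-g)\FF\cdot\nabla\zeta_j\in L^1(U).
\]
Hence $\phi$ is a smooth multiplier. Since $\int_Uw|\phi-g||\FF|\dd x\le1$, we conclude that
\[
\dv((\phi-g)\FF)(U)=-\lim_{j\to\infty}\int_U(\phi-g)\FF\cdot\nabla\chi_j\dd x=0 .\qedhere
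\]
\end{proof}

Suppose now that $\FF\in\DM^1(U)$ and that its normal trace is a measure $N$. Let $\XX$ be the extension of $\FF$ by zero. By \eqref{trace}, $\dv\XX=\one_U\dv\FF-N$ in $\R^n$, so Lemma \ref{lem:traj} applies to $\XX$.

\begin{theorem}\label{thm:defect}
Let $U$ be a bounded open set, and let $\FF\in\DM^1(U)$ satisfy \eqref{H} and $M(\FF,U)<\infty$. Then, for every decomposition $\pi$ of the extension of $\FF$ by zero,
\[
\Lambda(\FF,U)=M(\FF,U)+2\int i(\gamma)\dd\pi,\qquad i(\gamma):=\#\{r\in(0,L_\gamma):\gamma(r)\in\partial U\}.
\]
\end{theorem}

\begin{proof}
1. The trajectories lie in $\overline U$. By \eqref{bary}, $\gamma^{-1}(\partial U)$ is a null set for $\pi$-a.e.\ $\gamma$. On $\partial U$ we have $m_0=N^-$ and $m_1=N^+$. Hence $e(\gamma):=\one_{\partial U}(\gamma(0))+\one_{\partial U}(\gamma(L_\gamma))$ satisfies $\int e\dd\pi=M$. Since $N^+$ and $N^-$ are mutually singular, almost no constant trajectory lies on $\partial U$. We must show that $\Lambda=\int(e+2i)\dd\pi$.

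2. By Lemma \ref{lem:cut}, there are $\chi_k\in C_c^\infty(U)$ with $\chi_k\ge1$ on $U\cap\{d\ge1/k\}$ and
\[
\Lambda+\frac1k\ge\int|\FF\cdot\nabla\chi_k|\dd x=\int\!\!\int_0^{L_\gamma}|(\chi_k\circ\gamma)'|\dd r\dd\pi .
\]
The function $\chi_k\circ\gamma$ vanishes on $\gamma^{-1}(\partial U)$. At each point of the dense set $\gamma^{-1}(U)$, it is at least one for large $k$. The lower limit of the inner integral is thus at least $e+2i$. By Fatou's lemma, $\Lambda\ge\int(e+2i)\dd\pi$.

3. For the converse, we may assume that $\int i\dd\pi<\infty$. Let $g$ be a multiplier, and let $\chi\in C_c^\infty(U;[0,1])$. For a.e.\ nonconstant $\gamma$, the set $(0,L_\gamma)\cap\gamma^{-1}(U)$ consists of $i(\gamma)+1$ intervals $(a,b)$. By Proposition \ref{prop:BV}, $g\circ\gamma$ has bounded variation on them, and the sum of these variations is $\pi$-integrable. By Lemma \ref{lem:traj}(iii) and an integration by parts,
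\begin{align*}
\int\chi\dd\dv(g\FF)&=\int\sum_{(a,b)}\int_a^b(g\circ\gamma)\,(1-\chi\circ\gamma)'\dd r\dd\pi\\
&=\int\sum_{(a,b)}\Big(\big[(g\circ\gamma)(1-\chi\circ\gamma)\big]_{a+}^{b-}-\int_{(a,b)}(1-\chi\circ\gamma)\dd D(g\circ\gamma)\Big)\dd\pi .
\end{align*}
Let $\chi\uparrow\one_U$. By dominated convergence, only the terms at those endpoints that $\gamma$ maps to $\partial U$ remain. There are $e+2i$ such terms, and each is at most one. Hence $\dv(g\FF)(U)\le\int(e+2i)\dd\pi$.
\end{proof}

\subsection{The case of planar open sets}

We now determine the planar open sets on which the last term in Theorem \ref{thm:defect} always vanishes.

\begin{theorem}[Interior normal trace as a strict limit]\label{thm:char}
Let $U\subset\R^2$ be a bounded open set, and let $2\le p\le\infty$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] Every $\FF\in\DM^p(U)$ whose normal trace is a measure admits a regular exhaustion such that
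\[
-\FF\cdot\nu_{U_k}\,\Haus1\res\partial U_k\longrightarrow\ban{\FF\cdot\nu,\cdot}_{\partial U}\qquad\text{strictly}.
\]
Equivalently, $\Lambda(\FF,U)=M(\FF,U)$ for all $\FF\in\DM^p(U)$.
\item[\rm(b)] If $B$ is a disc, $u\in C^0(B)\cap W^{1,p}(B)$ is monotone, and $\nabla u=0$ a.e.\ on $B\setminus U$, then $\Leb1(u(B\setminus U))=0$.
\end{enumerate}
Both hold if every point of $\partial U$, with at most countably many exceptions, lies on the boundary of some component of $\R^2\setminus\overline U$. In particular, they hold for all Jordan domains and all open sets with $C^0$ boundary.
\end{theorem}

\begin{proof}
The two forms of (a) are equivalent by Corollary \ref{cor:conv}. For $u$ as in (b), (P2) gives
\begin{equation}\label{outside}
\Haus1(\{u=t\}\setminus U)=0\qquad\text{for a.e.\ }t .
\end{equation}

1. Assume (b). Let $M(\FF,U)<\infty$, and let $\pi$ be a decomposition of the extension of $\FF$ by zero. For each disc $B$ with rational center and radius, the function $u$ of Lemma \ref{lem:level} satisfies the hypotheses in (b). By (b) and \eqref{levels}, almost no passage through $B$ meets $B\setminus U$. Every $r\in(0,L_\gamma)$ belongs to a passage through one of these discs. Hence $i(\gamma)=0$ for $\pi$-a.e.\ $\gamma$, and Theorem \ref{thm:defect} gives (a).

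2. Suppose that (b) fails for some $u$. Choose a disc $B'\Subset B$ such that $T=u(B'\setminus U)$ has positive measure, and $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $B'$. The field $\FF=\zeta\nabla^\perp u\in\DM^p(\R^2)$ and its divergence $\nabla\zeta\cdot\nabla^\perp u$ vanish a.e.\ outside $U$. Therefore $M(\FF,U)=0$. We show that $\Lambda(\FF,U)>0$.

For $t\in T$, choose $x_t\in B'\setminus U$ with $u(x_t)=t$, and a closed disc $D\subset B'$ centered at $x_t$. Let $Q_t$ be the component of $x_t$ in $D\cap\{u=t\}$. If $Q_t=\{x_t\}$, then (P4) gives a Jordan curve around $x_t$ on which $u-t$ has a strict constant sign, contrary to monotonicity. Hence $\Haus1(Q_t)>0$. By \eqref{outside}, $Q_t$ meets $U$ for a.e.\ $t\in T$. Thus there is a compact set $K\subset U$ such that $T_K=\{t\in T:Q_t\cap K\ne\emptyset\}$ has outer measure $\kappa>0$.

Let $\chi\in C_c^\infty(U)$ with $\chi\ge1$ on $K$. For $t\in T_K$ and $s\in(0,1)$, the connected set $Q_t$ meets $\{\chi=s\}$. For a.e.\ $s$, this level set is a finite union of smooth curves, along which $u$ is locally absolutely continuous in $B'$ with derivative $\pm\FF\cdot\nabla\chi/|\nabla\chi|$. By the coarea formula,
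\[
\int|\FF\cdot\nabla\chi|\dd x\ge\int_0^1\Leb1\big(u(B'\cap\{\chi=s\})\big)\dd s\ge\kappa .
\]
Lemma \ref{lem:cut} gives $\Lambda\ge\cut(K)\ge\kappa$, so (a) fails.

3. For the last assertion, let $u$ be as in (b). Apart from countably many points, each $x\in B\setminus U$ lies in $\overline V$ for some component $V$ of $\R^2\setminus\overline U$. Choose a closed disc $D\subset B$ centered at $x$ that does not contain $V$. There are arcs in $V\cap D$ that join points $x_j\to x$ to $\partial D$. On each of them $u$ is constant, because $\nabla u=0$ in the open set $V\cap B$. A subsequence of these arcs converges in the Hausdorff metric to a continuum in $\{u=u(x)\}\setminus U$ that joins $x$ to $\partial D$. Hence $u(x)$ belongs to the exceptional set in \eqref{outside}. This proves (b).
\end{proof}

For the exterior trace on a domain, no condition on the boundary is needed. Recall that $\ban{\FF\cdot\nu,\phi}_{\partial\overline U}=\dv(\phi\FF)(\overline U)$.

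\begin{theorem}[Exterior normal trace as a strict limit]\label{thm:ext}
Let $\Omega\subset\R^2$ be open, let $U\Subset\Omega$ be open and connected, and let $\FF\in\DM^p(\Omega)$ with $2\le p\le\infty$. Then there are smooth open sets $V_{k+1}\Subset V_k\Subset\Omega$ with $\bigcap_kV_k=\overline U$ such that
\[
\ban{\FF\cdot\nu,\phi}_{\partial\overline U}=-\lim_{k\to\infty}\int_{\partial V_k}\phi\,\FF\cdot\nu_{V_k}\dd\Haus1
\]
for all $\phi\in C^0(\Omega)$ for which $\dv(\phi\FF)$ is a Radon measure. Moreover, $\int_{\partial V_k}|\FF\cdot\nu_{V_k}|\dd\Haus1$ converges to the total variation, finite or infinite, of $\ban{\FF\cdot\nu,\cdot}_{\partial\overline U}$.
\end{theorem}

\begin{proof}
Take $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $\overline U$, and discs with $\supp\zeta\subset B_1\Subset B_0$. Let $W=B_0\setminus\overline U$. The interior of $\overline U$ is connected, since it lies between $U$ and $\overline U$. It is a component of $\R^2\setminus\overline W$, and its boundary is $\partial\overline U$. The rest of $\partial W$ is $\partial B_0$. Hence Theorem \ref{thm:char} applies to $W$.

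Since $\dv(\phi\zeta\FF)$ has total integral zero, $\ban{\zeta\FF\cdot\nu,\phi}_{\partial W}=-\ban{\FF\cdot\nu,\phi}_{\partial\overline U}$. Let $W_k$ be the exhaustion given by Theorem \ref{thm:least}(ii) for $\zeta\FF$ in $W$. For large $k$, the sets $V_k=B_1\setminus\overline{W_k}$ are smooth and have their closures in the interior of $\{\zeta=1\}$. Also $\partial V_k=B_1\cap\partial W_k$ and $\nu_{V_k}=-\nu_{W_k}$ there. These sets have the required properties.
\end{proof}

\begin{example}\label{ex:osc}
Let $U=(0,1)^2$, let $0\ne\eta\in C_c^\infty((1,2))$, and set
\[
\FF=\nabla^\perp v,\qquad v(x)=\sum_{j\ge1}j\,2^{-j}\eta(2^jx_2)\sin(2^j\pi x_1).
\]
Then $v\in W^{1,p}_0(U)$ for all $p<\infty$, so the normal trace vanishes. The averages in \eqref{mink} are of order $|\log\eps|$. Nevertheless, by Theorem \ref{thm:char}, the total flux tends to zero along a suitable smooth exhaustion.
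\end{example}

\begin{example}
Let $U=(-1,1)^2\setminus(\{0\}\times[-\frac12,\frac12])$ and $\FF=e_1$. Then $M=4$, while $\Lambda=M^*=6$ by Theorems \ref{thm:intr} and \ref{thm:defect}, since a unit of mass crosses the slit. Thus condition (b) is not automatic.
\end{example}

\section{Sharpness of the Dimension and the Exponent}

Finally, we show that the planar results fail in all the remaining cases.

\begin{theorem}\label{thm:counter}
In each of the following cases, there is a divergence-free field $\FF\in C^\infty(U;\R^n)$ with $M(\FF,U)=0$ and the stated properties:
\begin{enumerate}
\item[\rm(i)] $n=2$, $U=(0,1)^2$, $\FF\in L^p$ for all $p<2$, and $\Lambda(\FF,U)=\infty$;
\item[\rm(ii)] $n\ge3$, $U=(0,1)^n$, $\FF\in L^p$ for all $p<\infty$, and $\Lambda(\FF,U)=\infty$;
\item[\rm(iii)] $n\ge3$, $U=(0,1)^n$, $\FF\in L^\infty$, and $\Lambda(\FF,U)>0$;
\item[\rm(iv)] $n\ge3$, $U$ is a suitable bounded $C^0$ domain, $\FF\in L^\infty$, and $\Lambda(\FF,U)=\infty$.
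\end{enumerate}
If $\FF$ is not required to be smooth, one can have $M^*(\FF,U)=0$ in addition.
\end{theorem}

\begin{proof}
We write points as $(x,y)\in\R^{n-1}\times\R$ and proceed in four steps.

1. We first construct two disjoint flows that issue from the same boundary measure. Let $\vartheta:\R\to[0,1]$ be smooth, with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. For $n\ge3$, let $z_1,z_2,\dots$ be independent and uniformly distributed in $\{0,1\}^{n-1}$, and set
\[
\omega(y)=\sum_{j\ge1}2^{-j}\vartheta(2^jy)z_j\qquad\text{for }0\le y\le1 .
\]
For $n=2$, set $\omega=0$. In both cases $|\omega'|\le C$. The law $\kappa$ of $\omega(0)$ is the Lebesgue measure on $[0,1]^{n-1}$ if $n\ge3$, and is $\delta_0$ if $n=2$.

Take probability densities $\beta_\pm\in C_c^\infty((0,\frac14)^{n-1})$ with disjoint supports. If $n\ge3$, we choose them so that every $\xi\in\supp\beta_+-\supp\beta_-$ satisfies $0<\xi_1<\xi_2$. Let $\PP_\pm$ be the average of $[\gamma]$ over the curves $\gamma(y)=(\omega(y)+ya,y)$, $0\le y\le1$, where $a$ has density $\beta_\pm$ and is independent of $\omega$. With $\mathbb E$ denoting the expectation,
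\[
\PP_\pm(x,y)=\mathbb E\Big[y^{1-n}\beta_\pm\Big(\frac{x-\omega(y)}y\Big)\Big(\omega'(y)+\frac{x-\omega(y)}y,\,1\Big)\Big]\qquad\text{for }0<y<1,
\]
and $\dv\PP_\pm=\kappa\otimes\delta_0-\beta_\pm\Leb{n-1}\otimes\delta_1$ in $\R^n$. Locally in $\{0<y<1\}$, the expectation is a finite sum, so $\PP_\pm$ is smooth there. If $n=2$, the fields $\PP_\pm$ are carried by disjoint cones and are bounded by $C/|(x,y)|$. Hence they belong to $L^p$ for $p<2$.

Let $n\ge3$ and $2^{-j}\le y\le2^{1-j}$. If $x=\omega(y)+ya$, then
\[
x-\sum_{i<j}2^{-i}z_i=2^{-j}\vartheta(2^jy)z_j+ya\in(0,2^{1-j})^{n-1}.
\]
Thus $x\in(0,1)^{n-1}$, and $x$ determines $z_1,\dots,z_{j-1}$. These values have probability $2^{(1-j)(n-1)}\le(2y)^{n-1}$, so $\PP_\pm$ is bounded. If $(x,y)$ lay on a curve of each family, then some $\xi\in\supp\beta_+-\supp\beta_-$ would be a multiple of a vector in $\{-1,0,1\}^{n-1}$. This is excluded by $0<\xi_1<\xi_2$. Hence $|\PP_+||\PP_-|=0$ in every dimension.

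2. Next we construct a smooth block. Let $\zeta(y)$ be smooth and nonincreasing, with $\zeta=1$ for $y\le\frac12$ and $\zeta=0$ for $y\ge\frac34$. The divergence of $\zeta(\PP_+-\PP_-)$ in $\R^n$ is $\zeta'(\PP_+-\PP_-)\cdot e_n$. This function is smooth, has integral zero, and is compactly supported in $R=(0,1)^{n-1}\times(\frac14,1)$. It is therefore the divergence of some $\boldsymbol W\in C_c^\infty(R;\R^n)$. Set
\[
\HH=\zeta(y)(\PP_+-\PP_-)-\boldsymbol W,\qquad\GG=-\zeta(4y)(\PP_++\PP_-).
\]
Then $\HH$ is smooth in $\{y>0\}$, and the following property holds:
\begin{enumerate}
\item[$(*)$] $\HH$ is supported in $[0,1]^n$, is divergence-free in $\R^n$, and has the integrability of $\PP_\pm$ found in Step 1. Moreover, $\GG=g\HH$ with $|g|\le1$, and $\dv\GG$ is a nonnegative measure of mass $2$ in $\{y>0\}$.
\end{enumerate}

3. For the last assertion of the theorem, we need a second block. Continue each curve of Step 1 by its reflection in $\{y=1\}$, oriented upward. The averages $\QQ_\pm$ of the extended curves satisfy $|\QQ_+||\QQ_-|=0$ a.e.\ and $\dv\QQ_\pm=\kappa\otimes(\delta_0-\delta_2)$.

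For $j\ge1$, let $s_j=2^{-j-1}$ and consider the slab $[0,1]^{n-1}\times[2^{-j},2^{1-j}]$. If $n\ge3$, tile it with translates of $s_j([0,1]^{n-1}\times[0,2])$, and place a translate of $\QQ_\pm(\cdot/s_j)$ in each tile. If $n=2$, place in the slab the single field $s_j^{-1}\QQ_\pm((x,y-2^{-j})/s_j)$. The resulting fields $\QQ^j_\pm$ satisfy $\dv\QQ^j_\pm=\kappa\otimes(\delta_{2^{-j}}-\delta_{2^{1-j}})$. Set
\[
\HH=\sum_j(\QQ^j_+-\QQ^j_-),\qquad\GG=-\sum_j(\QQ^j_++\QQ^j_-).
\]
Then $\dv\GG=2\kappa\otimes\delta_1$ in $\{y>0\}$, and $(*)$ holds again; for $n=2$, we use that $\sum_js_j^{2-p}<\infty$ when $p<2$. Each term $\QQ^j_+-\QQ^j_-$ is divergence-free and compactly supported in $\{y>0\}$.

4. By a \emph{box} we mean a closed cube that has one face in $\partial U$ and otherwise lies in $U$. Take a family of boxes that is locally finite in $U$ and has disjoint interiors. In each box, place a rescaled and rotated copy of $\HH$, with $\{y=0\}$ on $\partial U$, multiplied by an amplitude $\alpha>0$. Let $\FF$ be the sum, and suppose that $\FF\in L^1$. Then its extension by zero is divergence-free in $\R^n$, so $M=0$. Using the copies of $g$ in finitely many boxes at a time, we find
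\[
\Lambda(\FF,U)\ge2\sum_{\rm boxes}\alpha\,r^{n-1},
\]
where $r$ is the side of the box.

With the block of Step 2, $\FF$ is smooth in $U$. With the block of Step 3, $\FF$ is a sum of divergence-free fields that are compactly supported in $U$ and are carried by essentially disjoint sets. In that case, dominated convergence gives $\int_U\FF\cdot\nabla\phi\dd x=0$ for every smooth multiplier $\phi$, so $M^*=0$. It remains to choose the boxes.

For (i), take disjoint boxes with sides $r_j=2^{-j-1}$ and amplitudes $1/r_j$. Then $\int|\FF|^p=C_p\sum_jr_j^{2-p}$, which is finite for $p<2$.

For (ii), take infinitely many disjoint closed cubes $S_j$, with areas $a_j$, inside the open bottom face of $U$. Tile $S_j$ by the bases of boxes with side $r_j\le a_j^{\,j}$ and amplitude $1/a_j$. Each $S_j$ contributes $2$ to the lower bound for $\Lambda$, and $\int|\FF|^p\le C_p\sum_ja_j^{1-p+j}<\infty$ for all $p<\infty$.

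For (iii), one box suffices.

For (iv), let $U=\{x\in(-1,1)^{n-1},\ f(x_1)<y<2\}$, where $f:[-1,1]\to[0,1]$ is continuous, is locally piecewise affine away from $0$, and has infinite variation. The flat faces of the graph of $f$ have infinite total area. Inside the $j$-th face, cover at least half of the area by the bases of finitely many boxes. Take their sides less than $1/j$, and so small that they miss the boxes chosen before. With all amplitudes equal to one, $\FF$ is bounded and $\Lambda=\infty$.
\end{proof}

For the smooth fields in Theorem \ref{thm:counter}, every smooth exhaustion is regular. Hence, in cases (i), (ii), and (iv), the total flux tends to infinity along every smooth exhaustion, although the normal trace is zero. In case (iii), $\Lambda$ is necessarily finite, by Remark \ref{rem:mink}. Combining Corollary \ref{cor:conv} with Theorems \ref{thm:intr}, \ref{thm:char}, and \ref{thm:counter}, we obtain the complete range.

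\begin{corollary}
For $n\ge2$ and $1\le p\le\infty$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $n=2$ and $p\ge2$.
\item[\rm(ii)] $\Lambda(\FF,U)=M^*(\FF,U)$ for every bounded open set $U\subset\R^n$ and every $\FF\in\DM^p(U)$.
\item[\rm(iii)] On every bounded $C^0$ domain in $\R^n$, each normal trace of a $\DM^p$ field that is a measure is the strict limit of the classical traces $-\sigma_{U_k}$ along some regular exhaustion.
\item[\rm(iv)] Statement {\rm(iii)} holds with weak$^*$ convergence of measures in place of strict convergence.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}\small
\bibitem{Aiz} M. Aizenman, On vector fields as generators of flows: a counterexample to Nelson's conjecture, \emph{Ann. of Math.} 107 (1978), 287--296.
\bibitem{ABC1} G. Alberti, S. Bianchini, G. Crippa, Structure of level sets and Sard-type properties of Lipschitz maps, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 12 (2013), 863--902.
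\bibitem{ABC2} G. Alberti, S. Bianchini, G. Crippa, A uniqueness result for the continuity equation in two dimensions, \emph{J. Eur. Math. Soc.} 16 (2014), 201--234.
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.
\bibitem{BBG} S. Bianchini, P. Bonicatto, N. A. Gusev, Renormalization for autonomous nearly incompressible BV vector fields in two dimensions, \emph{SIAM J. Math. Anal.} 48 (2016), 1--33.
\bibitem{BG} S. Bianchini, N. A. Gusev, Steady nearly incompressible vector fields in two-dimension: chain rule and renormalization, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 451--505.
\bibitem{CCT} G.-Q. Chen, G. E. Comi, M. Torres, Cauchy fluxes and Gauss-Green formulas for divergence-measure fields over general open sets, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 87--166; arXiv:1809.01248.
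\bibitem{CF} G.-Q. Chen, H. Frid, Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.
\bibitem{CIT} G.-Q. Chen, C. Irving, M. Torres, Extended divergence-measure fields, the Gauss-Green formula and Cauchy fluxes, \emph{Arch. Ration. Mech. Anal.} 249 (2025), Paper 79.
\bibitem{CLT} G.-Q. Chen, Q. Li, M. Torres, Traces and extensions of bounded divergence-measure fields on rough open sets, \emph{Indiana Univ. Math. J.} 69 (2020), 229--264.
\bibitem{CTZ} G.-Q. Chen, M. Torres, W. P. Ziemer, Gauss-Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws, \emph{Comm. Pure Appl. Math.} 62 (2009), 242--304.
\bibitem{CDIN} G. Crippa, L. De Rosa, M. Inversi, M. Nesi, Normal traces and applications to continuity equations on bounded domains, arXiv:2405.11486.
\bibitem{CDS} G. Crippa, C. Donadello, L. V. Spinolo, Initial-boundary value problems for continuity equations with BV coefficients, \emph{J. Math. Pures Appl.} 102 (2014), 79--98.
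\bibitem{Dep} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan, \emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.
\bibitem{DiM} S. Di Marino, Sobolev and BV spaces on metric measure spaces via derivations and integration by parts, arXiv:1409.5620.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{GK} N. A. Gusev, M. V. Korobkov, The Nelson conjecture and chain rule property, arXiv:2411.09338.
\bibitem{Irv} C. Irving, On the normal trace space of extended divergence-measure fields, arXiv:2503.09536.
\bibitem{IS} C. Irving, A. Sharif, Admissibility criteria for normal traces and Cauchy fluxes, arXiv:2605.30937.
\bibitem{MSZ} J. Mal\'y, D. Swanson, W. P. Ziemer, The co-area formula for Sobolev mappings, \emph{Trans. Amer. Math. Soc.} 355 (2003), 477--492.
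\bibitem{Moo} R. L. Moore, Concerning triods in the plane and the junction points of plane continua, \emph{Proc. Natl. Acad. Sci. USA} 14 (1928), 85--88.
\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.
\bibitem{Noz} R. Nozawa, Max-flow min-cut theorem in an anisotropic network, \emph{Osaka J. Math.} 27 (1990), 805--842.
\bibitem{Sil} M. \v Silhav\'y, The divergence theorem for divergence measure vectorfields on sets with fractal boundaries, \emph{Math. Mech. Solids} 14 (2009), 445--455.
\bibitem{Smi} S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, \emph{St. Petersburg Math. J.} 5 (1994), 841--867.
\bibitem{Str} G. Strang, Maximal flow through a domain, \emph{Math. Programming} 26 (1983), 123--143.
\bibitem{Why} G. T. Whyburn, \emph{Topological Analysis}, Princeton University Press, 1958.
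\end{thebibliography}

\end{document}
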